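\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in,includehead,includefoot]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist{noitemsep,topsep=3pt plus 3pt,leftmargin=*}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}

\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus
\let\Gamma\varGamma

\def\indg{\chi'_{\mathrm{g}}}
\DeclareMathOperator{\Ex}{\mathbb{E}}

\title{The game chromatic index stays away from its trivial bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two players, Alice and Bob, build a proper edge coloring of a graph $G$ with $k$ colors, alternately coloring one edge at a time.
Alice wants the coloring to be completed, and Bob wants it to get stuck.
The least $k$ for which Alice can succeed is the \emph{game chromatic index} of $G$.
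It lies between $\Delta$ and $2\Delta-1$, where $\Delta$ is the maximum degree of $G$.
Beveridge, Bohman, Frieze, and Pikhurko conjectured in 2008 that it is at most $(2-c)\Delta$ for an absolute constant $c>0$.
This was known for graphs with $\Delta\geq C\log|V(G)|$.
We prove the conjecture for all graphs.
More generally, if Alice colors $a$ edges and Bob colors $b$ edges per turn, then a bound of this form holds if and only if $a\geq b$.
In the other direction, we prove that every graph of large average degree $d$ has game chromatic index at least $(1+c)d$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Definitions}
All graphs are finite and simple and have at least one edge.
The maximum degree of a graph $G$ is denoted by $\Delta(G)$.
A coloring of some of the edges of $G$ is \emph{proper} if any two colored edges with a common end have different colors.

Let $a$ and $b$ be positive integers.
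The \emph{$(a,b)$-edge-coloring game} is played on a graph $G$, initially uncolored, with a set $\Gamma$ of $k$ colors.
A \emph{move} assigns a color to an edge, and it is \emph{legal} if the edge was uncolored and the coloring stays proper.
Alice makes $a$ legal moves, then Bob makes $b$ legal moves, and so on, until no legal move remains.
Alice is the winner if all edges are colored at that point, and Bob is the winner otherwise.
The \emph{$(a,b)$-game chromatic index} $\indg(a,b,G)$ is the least $k$ for which Alice has a winning strategy.
The \emph{game chromatic index} of $G$ is $\indg(G)=\indg(1,1,G)$.
An edge meets at most $2\Delta(G)-2$ other edges, so
\[\Delta(G)\leq\indg(a,b,G)\leq 2\Delta(G)-1.\]

\subsection*{History}
The edge-coloring game is the vertex-coloring game of Brams and Bodlaender \cite{Bod91} played on a line graph.
Its study began with the work of Lam, Shiu, and Xu \cite{LSX99} and of Cai and Zhu \cite{CZ01}.
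For sparse graphs, the trivial lower bound is nearly correct.
Cai and Zhu \cite{CZ01} proved $\indg(G)\leq\Delta(G)+3s-1$ for $s$-degenerate graphs, and Bartnicki and Grytczuk \cite{BG08} extended this to graphs of arboricity $s$.
Andres \cite{And06} proved $\indg(G)\leq\Delta(G)+1$ for forests with $\Delta(G)\geq 5$.

It was asked in \cite{BG08,LSX99} whether $\indg(G)-\Delta(G)$ is bounded over all graphs.
Beveridge, Bohman, Frieze, and Pikhurko \cite{BBFP08} showed that it is not, by constructing graphs of arbitrarily large maximum degree with $\indg(G)\geq 1.008\,\Delta(G)$.
They also proposed the following.

\begin{conj}[Beveridge et al.\ \cite{BBFP08}]
\label{conj:main}
There is\/ $c>0$ such that every graph\/ $G$ satisfies\/ $\indg(G)\leq(2-c)\Delta(G)$.
\end{conj}

They proved such a bound for graphs with $\Delta(G)\geq(\frac12+\mu)|V(G)|$, with $c$ depending on $\mu>0$.
Keusch \cite{Keu18} proved it for graphs with $\Delta(G)\geq C\log|V(G)|$, where $C$ is an absolute constant, and this seems to be the strongest result so far.
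In both proofs Alice plays randomly, and the assumption on the degree makes it likely that she succeeds in all parts of the graph at once.
Keusch also studied the $(1,b)$-game and showed that $2\Delta(G)-1$ colors can be necessary when $b\geq 2$.

Asymmetric coloring games go back to Kierstead \cite{Kie05}.
Krawczyk and Walczak \cite{KW15} investigated them on incomparability graphs, where, as in our problem, controlling only the order of the moves is not enough for Alice.
In their strategy, she simulates an auxiliary game between \emph{Presenter} and \emph{Painter} on each chain of a fixed chain partition.
What happens outside a chain enters its game only in the form of forbidden colors, and each move of Bob calls for a reply in at most one of these games.

\subsection*{Results}
Our strategy for edge colorings resembles the scheme of \cite{KW15}, with stars in the role of chains.
It is deterministic, and its analysis does not involve the number of vertices.

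\begin{thm}
\label{thm:upper}
For every\/ $b$, there is\/ $\Delta_0$ such that if\/ $a\geq b$ and\/ $\Delta(G)\geq\Delta_0$, then\/ $\indg(a,b,G)\leq(2-10^{-5})\Delta(G)$.
\end{thm}

\noindent
For $\Delta<\Delta_0$, we have $2\Delta-1\leq(2-1/\Delta_0)\Delta$.
Therefore, Conjecture \ref{conj:main} is true with $c=\min(10^{-5},1/\Delta_0)$, and so is its analogue for every $(a,b)$ with $a\geq b$.
The analogue fails for all other pairs.

\begin{thm}
\label{thm:asymmetric}
If\/ $a<b$, then for every\/ $\Delta\geq 1$, there is a forest\/ $G$ with\/ $\Delta(G)=\Delta$ and\/ $\indg(a,b,G)=2\Delta-1$.
\end{thm}

Next, we show that the loss of a constant factor discovered in \cite{BBFP08} occurs in every regular graph of large degree.

\begin{thm}
\label{thm:average}
There are\/ $c>0$ and\/ $d_0$ such that every graph\/ $G$ of average degree\/ $d\geq d_0$ satisfies\/ $\indg(G)\geq(1+c)d$.
\end{thm}

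\noindent
The question whether such a bound holds in terms of the minimum degree is not ours; we believe it originates in \cite{BBFP08}.
We know of no earlier proof even for complete or balanced complete bipartite graphs.
One of the lemmas behind Theorem \ref{thm:average} also improves the constant $1.008$ to $\frac52-\sqrt2>1.085$.

\begin{thm}
\label{thm:example}
For every\/ $\Delta\geq 1$, there is a graph\/ $G$ with\/ $\Delta(G)=\Delta$ and\/ $\indg(G)\geq(\frac52-\sqrt2)\Delta-O(1)$.
\end{thm}

We have not optimized the constants, and the best possible constant in Theorem \ref{thm:upper} remains unknown.
Besides textbook facts, we need only the following fractional form of the Frankl--R\"odl--Pippenger theorem, which is used for Theorem \ref{thm:average}.

\begin{thm}[Kahn \cite{Kah96}]
\label{thm:Kahn}
For every\/ $\varepsilon>0$, there is\/ $\delta>0$ with the following property.
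Suppose the edges of a\/ $3$-uniform hypergraph have nonnegative weights with sum\/ $W$, the edges containing any one vertex have total weight at most\/ $1$, and the edges containing any two distinct vertices have total weight at most\/ $\delta$.
Then the hypergraph has at least\/ $(1-\varepsilon)W$ pairwise disjoint edges.
\end{thm}

\section{Lower bounds}
\label{sec:lower}

The first proof uses parallel play on many copies of one graph, as in \cite[Section 2]{KW15}.

\begin{proof}[Proof of Theorem \ref{thm:asymmetric}]
Let $G$ consist of $(a+b)^{2\Delta-2}+a$ disjoint copies of the tree formed by a central edge with $\Delta-1$ pendant edges attached to each of its ends.
Let $\Gamma=\{1,\ldots,k\}$, where $k\leq 2\Delta-2$.
A copy has \emph{level} $i$ if Alice has not played in it and its colored edges are $i$ of the attached edges, with colors $1,\ldots,i$.
After Alice's first turn, at least $(a+b)^k$ copies have level $0$.

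Suppose that $i<k$ and that $(a+b)t$ copies have level $i$ at the start of Bob's turn.
In each of his next $t$ turns, Bob can raise $b$ of them to level $i+1$, as Alice spoils at most $a$ copies per turn.
After her $t$ replies, at least $(b-a)t\geq t$ copies have level $i+1$.
By induction, Bob obtains a copy of level $k$, and its central edge can never be colored.
\end{proof}

For the rest of this section, let $a=b=1$ and $G=(V,E)$.
A \emph{resource} is an edge $uv\in E$ or a pair $v\gamma$ with $v\in V$ and $\gamma\in\Gamma$.
We write $uv\gamma$ for the move that gives color $\gamma$ to the edge $uv$, and we say that it \emph{uses} the three resources $uv$, $u\gamma$, and $v\gamma$.
Two distinct moves share at most one resource, and a move is legal exactly when it shares no resource with a move made before.
A \emph{packing} is a set of moves no two of which share a resource.

\begin{lem}
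\label{lem:half}
Let some resources be marked so that no move uses exactly two marked resources, and call a move \emph{good} if it uses three.
Suppose that Bob is to move, $g$ good moves have been made by the two players, and\/ $M$ is a packing of legal good moves.
Then Bob can ensure that at least\/ $g+|M|/2$ good moves are made in the whole game.
\end{lem}

\begin{proof}
Bob plays moves of $M$ for as long as one of them is legal.
Consider the number of good moves made so far plus half the number of legal moves in $M$.
Each of these moves of Bob increases this quantity by $\frac12$.
A good move of Alice changes it by at least $1-\frac32$.
Any other move of hers uses at most one marked resource, so it changes the quantity by at least $-\frac12$.
Thus the quantity is at least $g+|M|/2$ when $M$ runs out of legal moves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $t=\lfloor(1-1/\sqrt2)\Delta\rfloor$.
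Take a complete bipartite graph with parts $U$ and $W$ of sizes $\Delta-t$ and $\Delta$, and add $t$ edge-disjoint matchings of size $\lfloor\Delta/2\rfloor$ inside $W$.
The resulting graph has maximum degree $\Delta$.
Suppose that Alice has a winning strategy with $k$ colors, so that $k\geq\Delta$, and fix a set $T$ of $t$ colors.
Mark the edges inside $W$ and the pairs $w\gamma$ with $w\in W$ and $\gamma\in T$.
No move uses exactly two marked resources.

Giving each matching its own color from $T$ defines a packing of $t\lfloor\Delta/2\rfloor$ good moves, and all but at most three of them are legal after Alice's first move.
By Lemma \ref{lem:half}, Bob can force at least $t\Delta/4-O(\Delta)$ edges inside $W$ to get colors from $T$.
Then at most $t\Delta/2+O(\Delta)$ edges between $U$ and $W$ get colors from $T$.
Every other color appears on at most $|U|$ edges between $U$ and $W$.
Hence $(\Delta-t)\Delta\leq t\Delta/2+(k-t)(\Delta-t)+O(\Delta)$, which gives
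\[k\geq\Delta+t-\frac{t\Delta}{2(\Delta-t)}-O(1)=\bigl(\tfrac52-\sqrt2\bigr)\Delta-O(1).\qedhere\]
\end{proof}

We turn to Theorem \ref{thm:average}.
We will define ten markings, for each of which Lemma \ref{lem:half} forces asymptotically as many good moves as a complete coloring can contain.
Bob will then gain a surplus by playing an opening that suits all ten markings and choosing among them only afterwards.

Suppose the theorem is false.
Then there is a sequence of graphs $G=(V,E)$ with average degree $d\to\infty$ on which Alice wins with $k=(1+o(1))d$ colors, where necessarily $k\geq\Delta(G)$.
Fix a deterministic winning strategy of Alice on each of them.
Asymptotic notation refers to this sequence, and no error term depends on the course of the game.
Let $n=|V|$ and $N=nk/2$.
We have $|E|=N-o(N)$, there are at most $3N$ resources, and each resource is used by at most $k$ moves.

Give every color and every vertex a \emph{label} from $\{1,\ldots,6\}$ so that each label is given to $\lfloor k/6\rfloor$ or $\lceil k/6\rceil$ colors and
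\begin{equation}
\label{eq:vertices}
\sum_{v\in V}\sum_{i=1}^6|d_i(v)-k/6|=o(N),
\end{equation}
where $d_i(v)$ is the number of neighbors of $v$ with label $i$.
This is possible because, for independent uniformly random labels of the vertices, the expected value of the sum is at most $6n\sqrt k+\sum_v(k-\deg v)=o(N)$.
For a resource $p$, let $d_i(p)$ be the number of moves obtained by adding to $p$ a third element with label $i$.
Thus $d_i(uv)$ is the number of colors with label $i$, and $d_i(v\gamma)=d_i(v)$.
It follows that
\begin{equation}
\label{eq:resources}
\sum_p\sum_{i=1}^6|d_i(p)-k/6|=o(Nk).
\end{equation}

A \emph{split} is one of the ten partitions of the six labels into two triples.
For a split $\sigma$, a resource is \emph{$\sigma$-marked} if the labels of its two elements lie in the same triple, and a move is \emph{$\sigma$-good} if the labels of its three elements do.
A $\sigma$-good move uses three $\sigma$-marked resources, and any other move uses exactly one.
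There are $N/2+o(N)$ $\sigma$-marked edges, by \eqref{eq:vertices}, and $N+o(N)$ other $\sigma$-marked resources.

\begin{lem}
\label{lem:ceiling}
Consider a position reached with Alice following her strategy, in which Bob is to move and\/ $g$ $\sigma$-good moves have been made.
Then every packing\/ $M$ of legal\/ $\sigma$-good moves satisfies\/ $2g+|M|\leq N/2+o(N)$.
\end{lem}

\begin{proof}
Let Bob continue as in Lemma \ref{lem:half}.
Since Alice wins, $|E|$ moves are made in total, and they use at least $|E|+2g+|M|$ distinct $\sigma$-marked resources.
Only $3N/2+o(N)$ such resources exist.
\end{proof}

A resource or a move is \emph{pure} if all its elements have the same label.
Pure moves are $\sigma$-good for every $\sigma$.
There are $N/6+o(N)$ pure edges and $N/3+o(N)$ other pure resources.
By \eqref{eq:vertices}, we can discard $o(N)$ pure edges so that the remaining pure edges form a graph of maximum degree less than $\lfloor k/6\rfloor$.
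By Vizing's theorem, for each $i$, the remaining pure edges with label $i$ can be colored properly using the colors with label $i$.
This yields a packing $P$ of $N/6+o(N)$ pure moves that uses all but $o(N)$ pure resources.

Toss an independent fair coin for every move in $P$, and let $L$ be the set of moves whose coins show heads.
In the \emph{opening}, Bob goes through $P$ once, in a fixed order.
If the current move is illegal, he skips it without looking at its coin.
Otherwise he looks at the coin.
On tails he skips the move, and on heads he makes it and resumes the scan in his next turn.
The opening ends when Bob is to move and no move of $P$ is left to scan.
The game lasts at least that long, because Alice's strategy is winning and $2|P|+1<|E|$.

Let $A$ and $B$ be the sets of moves made in the opening by Alice and Bob.
We have $|A|=|B|+1$ and $B\subseteq L$.
Since $P$ is a packing,
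\begin{equation}
\label{eq:blocked}
\text{every move in $L\setminus B$ shares a resource with a move in $A$.}
\end{equation}
A resource is \emph{clean} if no move in $L$ uses it, and a move is \emph{clean} if its three resources are clean.
A move is \emph{doubly hit} if it is clean and at least two of its resources are used by moves in $A$.
Let $H$ be the number of doubly hit moves, and let $H_\sigma$ be the number of those that are $\sigma$-good.

\begin{lem}
\label{lem:hit}
$\Ex H=\Omega(Nk)$.
\end{lem}

\begin{proof}
By \eqref{eq:blocked}, we have $|L|\leq|B|+3|A|\leq 4|A|$, so $\Ex|A|\geq|P|/8$.
Condition on the course of the opening, including the results of the coins that Bob has looked at.
The other coins remain independent and fair.
A move in $A$ shares resources with at most three moves in $P$.
None of them is in $B$, so each of their coins either shows tails or has not been looked at.
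Thus the move is clean with conditional probability at least $\frac18$.
Consequently, the set $A'$ of clean moves in $A$ satisfies $\Ex|A'|\geq|P|/64=\Omega(N)$.

Fix a vertex $u$.
For a fixed set $U$ of neighbors of $u$ and a fixed set $C\subseteq\Gamma$, the number of resources in $U\times C$ that are not clean is $\sum_{f\in L}c_f$, where $c_f\in\{0,1,2\}$ is the number of resources in $U\times C$ used by $f$.
We have $\sum_{f\in P}c_f\leq|U||C|\leq k^2$, and so $\sum_{f\in P}c_f^2\leq 2k^2$.
By Hoeffding's inequality, the number in question exceeds $|U||C|/2+2k^{3/2}$ with probability at most $e^{-4k}$.
There are at most $4^k$ choices of $(U,C)$.
Hence, with probability $1-o(1)$, every such set $U\times C$ contains at least $|U||C|/2-2k^{3/2}$ clean resources.

Let $s_u\leq k$ be the number of moves in $A'$ that color an edge at $u$.
Let $U$ be the set of the other ends of these edges and $C$ be the set of their colors, so that $|U|=|C|=s_u$.
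If $v\gamma\in U\times C$ is clean, then the move $uv\gamma$ is doubly hit, because $uv$ and $u\gamma$ are used by moves in $A'$.
The expected number of doubly hit moves found in this way at $u$ is at least $\frac12\Ex s_u^2-o(k^2)$.
Each move is found at no more than two vertices, and $\sum_us_u=2|A'|$.
By convexity,
\[\Ex H\geq\frac14\sum_{u\in V}\Ex s_u^2-o(nk^2)\geq\frac{(\Ex|A'|)^2}{n}-o(Nk)=\Omega(Nk).\qedhere\]
\end{proof}

\begin{lem}
\label{lem:surplus}
For every split\/ $\sigma$, there is a random variable\/ $\xi_\sigma\geq 0$ with\/ $\Ex\xi_\sigma=o(N)$ for which the following holds.
If\/ $g$ is the number of\/ $\sigma$-good moves made in the opening, then at its end there is a packing\/ $M$ of legal\/ $\sigma$-good moves with
\[2g+|M|\geq N/2+2H_\sigma/k-3\xi_\sigma-o(N).\]
\end{lem}

\begin{proof}
We write `marked' and `good' for `$\sigma$-marked' and `$\sigma$-good'.
Give a good move weight $8/k$, $2/k$, or $4/k$ according to whether it has one, two, or three distinct labels.
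For a marked resource $p$, let $\lambda(p)$ be the total weight of the good moves that use $p$ and whose other two resources are clean.
Let $\xi_\sigma=\sum_p|\lambda(p)-1|$, where the sum is over all marked resources.

We first show that $\Ex\xi_\sigma=o(N)$.
Call a move \emph{exceptional} if it belongs to $P$ or uses a pure resource that no move in $P$ uses.
There are $o(Nk)$ exceptional moves.
In any other move, the pure resources are used by distinct moves in $P$, so they are clean independently with probability $\frac12$, and the remaining resources are always clean.
Therefore, a non-exceptional good move obtained by adding an element with label $i$ to $p$ contributes $c_i(p)/k$ to $\Ex\lambda(p)$, where:
\begin{itemize}
\item if $p$ is pure, then $c_i(p)=8\cdot\frac14=2$ for the label of $p$, and $c_i(p)=2$ for each of the other two labels of its triple;
\item if $p$ is not pure, then $c_i(p)=2\cdot\frac12=1$ for each of the two labels of $p$, and $c_i(p)=4$ for the third label of its triple.
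\end{itemize}
In both cases, the three numbers add up to $6$.
Together with \eqref{eq:resources} and the bound on the number of exceptional moves, this gives $\sum_p|\Ex\lambda(p)-1|=o(N)$.

The variable $\lambda(p)$ is a sum of at most $k$ terms, each lying in $[0,8/k]$ and depending on at most two coins.
A resource other than $p$ occurs together with $p$ in at most one move, so each coin affects at most three terms.
Thus $\lambda(p)$ has variance $O(1/k)$, and $\Ex\xi_\sigma\leq o(N)+O(N/\sqrt k)=o(N)$.

Now fix the results of all coins.
For a clean marked resource $p$, the value $\lambda(p)$ is the total weight of the clean good moves using $p$.
There are $3N/2-3|L|+o(N)$ clean marked resources, so the clean good moves have total weight at least $N/2-|L|-\xi_\sigma-o(N)$.

Let $Z$ be the set of clean marked resources used by moves in $A$.
All moves in $B$ are good, so $A$ contains $g-|B|$ good moves and uses exactly $|A|+2(g-|B|)$ marked resources.
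By \eqref{eq:blocked}, at least $|L|-|B|$ of these resources are not clean.
Hence
\[|L|+|Z|\leq|A|+2(g-|B|)+|B|=2g+1.\]
A clean good move is illegal at the end of the opening exactly when it uses a resource in $Z$.
The sum $\sum_{p\in Z}\lambda(p)\leq|Z|+\xi_\sigma$ counts the weight of each such move at least once, and that of each doubly hit good move at least twice.
All weights are at least $2/k$, so the illegal clean good moves have total weight at most $|Z|+\xi_\sigma-2H_\sigma/k$.

Keep only the legal clean good moves.
Then go through the resources one by one, and whenever the moves using a resource have total weight greater than $1$, decrease their weights until that total is $1$.
This costs at most $\xi_\sigma$ altogether.
The remaining weight is at least
\[N/2-(2g+1)+2H_\sigma/k-3\xi_\sigma-o(N),\]
and it is at most $N$, as there are at most $3N$ resources.
Any two resources are used together by at most one move, of weight at most $8/k$.
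Theorem \ref{thm:Kahn}, applied with resources as vertices and moves as edges, gives a packing whose size is at least the remaining weight minus $o(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:average}]
Consider the sequence of counterexamples fixed above.
By Lemmas \ref{lem:ceiling} and \ref{lem:surplus}, we have $2H_\sigma/k\leq 3\xi_\sigma+o(N)$ for every split $\sigma$ and all results of the coins.
Thus $\Ex H_\sigma=o(Nk)$.
A move has at most three distinct labels, so it is $\sigma$-good for some split $\sigma$.
It follows that $\Ex H\leq\sum_\sigma\Ex H_\sigma=o(Nk)$, contrary to Lemma \ref{lem:hit}.
\end{proof}

\section{Upper bound for the \texorpdfstring{$(a,b)$}{(a,b)}-edge-coloring game with \texorpdfstring{$a\geq b$}{a>=b}}
\label{sec:upper}

An uncolored edge is safe once many colors appear at both of its ends.
As in Keusch's proof \cite{Keu18}, Alice first makes all but a few edges at a vertex safe and then colors the remaining ones.
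Her colors are chosen by Painter in auxiliary games attached to the vertices, which resembles the scheme of \cite{KW15}.
Her edges are chosen by a combination of the standard orientation strategy for degree games (see \cite{Bec08}) and Kierstead's activation strategy \cite{Kie00}.

Let $G$ be a graph whose maximum degree $\Delta$ is large enough in terms of $b$.
Let
\[k=\lfloor(2-10^{-5})\Delta\rfloor,\quad h=\lceil 2k/3\rceil,\quad m=\lceil\Delta/100\rceil,\quad K=2000,\quad\tau=\Delta/60000,\]
let $\eta=\sqrt{2m\ln(2\Delta^2)}$, and let $\Gamma$ be a set of $k$ colors.
Since $h\leq 134m$ and $\eta=o(\Delta)$, we have
\begin{equation}
\label{eq:constants}
\frac{h}{2Km}+\frac{h\eta}{m^2}\leq\frac1{16},\qquad
\frac{m^2}{4h}-\eta\geq\tau,\qquad
2\Delta-\tau<k,\qquad
0.64\Delta+2m\leq\frac k3.
\end{equation}

The \emph{local game} has $m$ rounds and a fixed index set $I$ with $|I|\leq\Delta^2$.
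In round $s$, Presenter specifies a set $A_s\subseteq\Gamma$ of $h$ \emph{allowed} colors and a \emph{test set} $T_{i,s}\subseteq\Gamma$ for every $i\in I$.
Painter then picks a color $\gamma_s\in A_s$.
Painter wins if, for every $i\in I$, the number of rounds $s$ with $\gamma_s\in T_{i,s}$ differs from $\sum_s|A_s\cap T_{i,s}|/h$ by at most $\eta$.
The next lemma is an instance of Spencer's hyperbolic cosine method \cite{Spe77}.

\begin{lem}
\label{lem:local}
Painter can win the local game.
\end{lem}

\begin{proof}
Let $z_i$ be the sum of $\mathbf{1}[\gamma_s\in T_{i,s}]-|A_s\cap T_{i,s}|/h$ over the rounds played so far.
Let $\theta=\eta/m$ and $\Phi=\sum_{i\in I}\cosh(\theta z_i)$.
If $\gamma_s$ were uniformly random in $A_s$, then the increment $\zeta$ of $z_i$ would have mean $0$ and lie in $[-1,1]$, so $\Ex e^{\pm\theta\zeta}\leq\cosh\theta\leq e^{\theta^2/2}$.
Hence some choice of $\gamma_s$ multiplies $\Phi$ by at most $e^{\theta^2/2}$, and Painter makes such a choice.
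At the end, we have $e^{\theta|z_i|}\leq 2\Phi\leq 2\Delta^2e^{m\theta^2/2}=e^{\theta\eta}$ for every $i\in I$.
\end{proof}

In each round of the \emph{selection game} on $G$, Presenter names a vertex $v$ that has been named fewer than $2m$ times and specifies at most $0.64\Delta$ \emph{forbidden} colors.
Painter then selects for $v$ a color that is not forbidden in this round and has not been selected for $v$ before.
The first $m$ colors selected for $v$ are collected in a set $X(v)$, and the next $m$ in a set $Y(v)$.
Each of these sets is \emph{complete} once it has $m$ elements.
We write $w\prec v$ if $X(w)$ became complete earlier than $X(v)$ did.
When $Y(v)$ is complete, an edge $vw$ is \emph{dangerous for $v$} if $w\prec v$ and $|Y(v)\cap X(w)|<\tau$.
The set of such edges does not change in later rounds.

\begin{lem}
\label{lem:selection}
Painter can play the selection game so that, for every vertex\/ $v$ with\/ $Y(v)$ complete, fewer than\/ $K$ edges are dangerous for\/ $v$.
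\end{lem}

\begin{proof}
At every vertex $v$, Painter plays two local games one after the other, using Lemma \ref{lem:local}.
The first produces $X(v)$ and the second produces $Y(v)$.
The index set of both consists of the at most $\Delta^2$ vertices at distance $1$ or $2$ from $v$.
When $v$ is named, the test set with index $w$ is the current set $X(w)$, and the allowed set consists of any $h$ colors that Painter may select for $v$.
There are at least $h$ such colors by \eqref{eq:constants}.

We claim that if $w$ and $w'$ are at distance $1$ or $2$ and both $X(w)$ and $X(w')$ are complete, then
\begin{equation}
\label{eq:pairs}
|X(w)\cap X(w')|\leq m^2/h+2\eta.
\end{equation}
Let $x_s$ be the size of $X(w')$ at the time of the $s$th selection for $w$, and let $x'_s$ be the size of $X(w)$ at the time of the $s$th selection for $w'$.
Every pair consisting of one of the first $m$ selections for $w$ and one of the first $m$ selections for $w'$ is counted exactly once in $\sum_{s=1}^m(x_s+x'_s)$, so this sum equals $m^2$.
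By the first local game at $w$, at most $\sum_sx_s/h+\eta$ colors entered $X(w)$ after entering $X(w')$.
Symmetrically, at most $\sum_sx'_s/h+\eta$ colors entered $X(w')$ after entering $X(w)$.
This proves \eqref{eq:pairs}.

Now suppose that $Y(v)$ is complete and $W$ is a set of $K$ neighbors $w$ of $v$ such that $vw$ is dangerous for $v$.
The sets $X(w)$ with $w\in W$ were complete before the second local game at $v$ began.
Let $f(\gamma)$ be the number of these sets that contain $\gamma$.
Then $\sum_\gamma f(\gamma)=Km$, and \eqref{eq:pairs} gives $\sum_\gamma f(\gamma)^2\leq Km+K^2(m^2/h+2\eta)$.

Let $A_1,\ldots,A_m$ be the allowed sets in the second local game at $v$.
Each of them misses $k-h\leq h/2$ colors.
By the Cauchy--Schwarz inequality and \eqref{eq:constants},
\[\biggl(\sum_{\gamma\notin A_s}f(\gamma)\biggr)^{\!2}\leq\frac h2\sum_\gamma f(\gamma)^2\leq K^2m^2\biggl(\frac{h}{2Km}+\frac12+\frac{h\eta}{m^2}\biggr)\leq\biggl(\frac{3Km}4\biggr)^{\!2}.\]
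Thus $\sum_{w\in W}|A_s\cap X(w)|=\sum_{\gamma\in A_s}f(\gamma)\geq Km/4$ for every $s$.
Painter has won that local game, and the colors picked in it are distinct, so
\[\sum_{w\in W}|Y(v)\cap X(w)|\geq m\cdot\frac{Km}{4h}-K\eta\geq K\tau.\]
This is impossible, as each of the $K$ terms on the left is less than $\tau$.
\end{proof}

Orient $G$ so that the in-degree and the out-degree of every vertex differ by at most $1$.
Such an orientation is obtained by joining a new vertex to all vertices of odd degree and following an Euler tour in each component.
Call a vertex \emph{heavy} if its degree is at least $0.9\Delta$, and let $r=4m+b$.

\begin{lem}
\label{lem:reserve}
One can choose a set\/ $R(v)$ of\/ $r$ edges with tail\/ $v$ for every heavy vertex\/ $v$ so that every vertex is the head of at most\/ $5m$ chosen edges.
\end{lem}

\begin{proof}
Form a network with an arc of capacity $r$ from the source to each heavy vertex $v$, an arc of capacity $1$ from $v$ to a copy $x'$ of each out-neighbor $x$ of $v$, and an arc of capacity $5m$ from each copy $x'$ to the sink.
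Send $r$ units to each heavy vertex and divide them equally among its outgoing arcs.
Each such arc carries at most $2r/(0.9\Delta-1)\leq 1$, and each $x'$ receives at most $r(\Delta+1)/(0.9\Delta-1)\leq 5m$.
Hence some flow saturates all arcs leaving the source, and so does some integral flow.
The latter defines the sets $R(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We describe a strategy for Alice with color set $\Gamma$.
Call the edges chosen in Lemma \ref{lem:reserve} \emph{reserved}, and let $R(v)=\emptyset$ if $v$ is not heavy.
Let $S(v)$ denote the set of colors currently present on the edges at $v$.

Alice simulates the selection game on $G$, with Painter following Lemma \ref{lem:selection}.
Whenever she is to color a reserved edge $vx\in R(v)$ and $Y(v)$ is not complete, she lets Presenter name $v$ and forbid the colors in $S(x)$.
If the color $\gamma$ selected by Painter is not in $S(v)$, then she gives it to $vx$.
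Otherwise, she gives $vx$ any legal color.
Either way, $\gamma\in S(v)$ after the move, so $X(v)\cup Y(v)\subseteq S(v)$ after every move.
In all her other moves, Alice uses any legal color.

Let $D(v)$ be the set of edges dangerous for $v$ if $Y(v)$ is complete, and let $D(v)=\emptyset$ otherwise.
Then $|D(v)|<K$, and no edge belongs to two of these sets.
A vertex $v$ is \emph{busy} if some reserved edge incident to $v$ or some edge in $D(v)$ is uncolored.
The set $D(v)$ changes only in a move that colors an edge of $R(v)$, and $v$ is busy before such a move.
Hence a vertex that is not busy never becomes busy later.

Alice \emph{visits} a busy vertex $v$ as follows.
\begin{enumerate}[label=\textup{(V\arabic*)}]
\item\label{visit:out} If $R(v)$ contains an uncolored edge, she colors one such edge.
\item\label{visit:in} Otherwise, if there is an uncolored reserved edge with head $v$, she colors one such edge.
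By the rule above, any selection made in this move is for the tail of the edge.
\item\label{visit:danger} Otherwise, she takes an uncolored edge $vw\in D(v)$.
If $w$ is busy and $vw$ has not been activated before, then she \emph{activates} $vw$ and visits $w$.
If not, she colors $vw$.
\end{enumerate}
No edge is activated twice, so every sequence of visits terminates, and it colors exactly one edge.
An edge colored in \ref{visit:danger} is not reserved.
In an \emph{idle move}, Alice visits an arbitrary busy vertex, or colors an arbitrary uncolored edge if no vertex is busy.

Alice's first turn consists of $a$ idle moves.
In every later turn, she first \emph{answers} the $b$ edges that Bob has just colored, one at a time, and then makes $a-b$ idle moves.
She answers an edge by visiting its tail if the tail is busy, and by an idle move otherwise.

We show that every position reached by this strategy has the following properties.
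\begin{enumerate}[label=\textup{(I\arabic*)}]
\item\label{inv:busy} If $v$ is busy, then $|S(v)|\leq 0.64\Delta$.
\item\label{inv:done} If $v$ is heavy and not busy, then $X(v)$ and $Y(v)$ are complete.
\item\label{inv:legal} If $vw$ is an uncolored edge, then $|S(v)\cup S(w)|<k$.
\end{enumerate}
These properties guarantee that Alice can carry out her next move.
Indeed, the head $x$ of an uncolored reserved edge is busy, so Presenter may forbid $S(x)$ by \ref{inv:busy}, and every uncolored edge has a legal color by \ref{inv:legal}.
The last fact also means that the game continues until all edges are colored, so Alice wins.

\smallskip\noindent
\emph{Property \ref{inv:busy}}:
Let $v$ be busy.
Then it has been busy since the start of the game.
Every visit to $v$ colors a reserved edge incident to $v$, activates an edge in $D(v)$, or colors an edge in $D(v)$.
Hence $v$ has been visited at most $r+5m+2K$ times.

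Consider a colored edge $e\notin R(v)\cup D(v)$ with tail $v$ and head $u$.
If Bob colored $e$, then either $e$ is one of at most $b$ edges not yet answered, or the answer to $e$ began with a visit to $v$.
Suppose Alice colored $e$.
Since $e$ is not reserved and $v$ was busy, she did so in step \ref{visit:danger} of a visit to $u$, with $e\in D(u)$.
Again since $v$ was busy, $e$ had been activated before, and that activation caused a visit to $v$.
Different edges $e$ give different visits to $v$ in this way.
Adding the edges in $R(v)\cup D(v)$ and the edges with head $v$, we obtain
\[|S(v)|\leq(r+5m+2K)+b+(r+K)+\frac{\Delta+1}2=\frac{\Delta+1}2+13m+3K+3b\leq 0.64\Delta.\]

\smallskip\noindent
\emph{Property \ref{inv:done}}:
Let $v$ be heavy and not busy, so that all edges in $R(v)$ are colored.
Suppose Alice colored $\alpha$ of them and Bob colored $\beta$, where $\alpha+\beta=4m+b$.
Just after the last edge in $R(v)$ was colored, all but at most $b$ of these $\beta$ edges had been answered.
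Each of those answers began while $R(v)$ still had an uncolored edge, so it colored an edge of $R(v)$ by \ref{visit:out}.
Thus $\alpha\geq\beta-b$, which gives $\alpha\geq 2m$.
In each of Alice's first $2m$ moves on $R(v)$, a color was selected for $v$.

\smallskip\noindent
\emph{Property \ref{inv:legal}}:
If one of $v$ and $w$ is busy or is not heavy, then $|S(v)|+|S(w)|\leq 1.9\Delta<k$, by \ref{inv:busy} and the definition of a heavy vertex.
Otherwise, by \ref{inv:done}, the sets $X(v)$, $Y(v)$, $X(w)$, and $Y(w)$ are complete, and we can assume by symmetry that $w\prec v$.
Since $vw$ is uncolored and $v$ is not busy, $vw$ is not dangerous for $v$.
Hence $|S(v)\cap S(w)|\geq|Y(v)\cap X(w)|\geq\tau$, and \eqref{eq:constants} yields $|S(v)\cup S(w)|\leq 2\Delta-\tau<k$.
\end{proof}

\end{document}
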